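# Decoding the Ising CFT code with linearly many gates via order–disorder strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-energy states of the critical transverse-field Ising chain are expected to form a quantum error-correcting code. Decoders for extensive noise have so far come from numerical optimization on a few qubits, or from recovery maps with no known efficient implementation. We construct an explicit decoder and prove that it works. At any fixed target fidelity, it extracts the logical state from a ring of $L$ qubits using $O(L)$ nearest-neighbor gates and $O(1)$ ancillas. It corrects unheralded $Z$ dephasing of any strength $p<1$, and more generally any known finite-depth circuit of invertible, parity-conserving channels. For on-site noise the linear gate count is optimal. The construction expresses long-wavelength fermions through strings that are exposed to noise only at their endpoints. It proves, at every fixed accuracy, a recent conjecture that $O(L)$ circuit layers suffice for $Z$ dephasing.

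*Introduction.—* Critical spin chains store quantum information in their low-energy states [1,2]. Sang, Hsieh and Zou [3] argued from a scaling hypothesis that such a conformal field theory (CFT) code has a finite threshold when every nontrivial operator generated by the noise has scaling dimension above $1/2$. For the Ising chain they predicted that $Z$ dephasing is correctable for all $p<1$, and they left the construction of a decoder open.

Zhang, Hsieh, Kim and Zou [4] used decodability to distinguish mixed-state phases on a quantum computer. They optimized ladder circuits for up to eight qubits and conjectured that $O(L)$ layers suffice for correctable dephasing. Later work has bounded the distinguishability of noisy codewords numerically [5] and has given recovery maps for erasure in related codes [6,7]. The Petz map applies to any noise, but the cost of its known implementations is set by the small eigenvalues of the noisy state [8]. These are exponentially small when the noise is extensive. To our knowledge, no polynomial-size decoder has been shown to correct extensive noise on a CFT code.

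In this work we give one of linear size for the Ising code. Two known ideas guide the construction. Spatial averages of fields with small scaling dimension survive local noise [9], and the Ising fermion is the fusion product of an order and a disorder field [10]. We show that averaging this product over many separations reproduces the fermion in norm. The proof is carried out on the lattice and uses no scaling hypothesis.

*Setup and main result.—* On a ring of $L$ qubits, let

$$H=-\sum_j X_jX_{j+1}-\sum_j Z_j,\qquad P=\prod_jZ_j .$$

Define $\gamma_{2j-1}=Z_1\cdots Z_{j-1}X_j$, $\gamma_{2j}=Z_1\cdots Z_{j-1}Y_j$, and $\gamma(u)=\sum_xu_x\gamma_x$. In the sector $P=(-1)^a$, $H$ agrees with the free Hamiltonian [11]

$$H_a=E_a+\sum_k4|\sin(k/2)|\,\nu_k,\qquad 1-2\nu_k=-i\gamma(u_k)\gamma(v_k). \tag{1}$$

Here $k\in(-\pi,\pi]$ runs over odd multiples of $\pi/L$ for $a=0$ and even multiples for $a=1$. The mode function $u_k$ equals $L^{-1/2}[\cos(kx/2)+\sin(kx/2)]$ on odd $x$, and $v_k$ equals $\pm L^{-1/2}[\cos(kx/2)-\sin(kx/2)]$ on even $x$. Each vanishes on the other sublattice. The signs make the Fock vacuum the lowest state $|\phi_a\rangle$ of the sector. We take $|\phi_a\rangle$ to have nonnegative amplitudes in the $Z$ basis. The gap is $E_1-E_0=2\tan(\pi/4L)\le 2/L$.

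Number the modes of each sector by increasing energy. Let $\mathcal F_a$ be the Fock space of the first $K$ modes of $H_a$, with all other modes empty. The code $\mathcal C_K$ is spanned by

$$|a,s\rangle=\gamma(u_1)^{s_1}\cdots\gamma(u_K)^{s_K}|\phi_a\rangle,\qquad a\in\{0,1\},\quad s\in\{0,1\}^K\text{ of even weight},$$

where the modes are those of sector $a$. It encodes $K$ qubits, and we write $\Pi_K$ for its projector. Its orthogonal complement has energy at least $E_0+4K/L$. The subcode $\mathcal C_1=\mathrm{span}\{\phi_0,\phi_1\}$ is the code of Ref. [4].

The noise $\mathcal N$ is a depth-$d$ circuit of channels, each acting on one qubit or two adjacent qubits. We assume two things about each channel:

1. Its Kraus operators commute with $P$.
2. Its adjoint is invertible, and the inverse has completely bounded norm at most $\lambda$.

The noise need not be weak, unital or translation invariant. The $Z$ dephasing channel $\rho\mapsto(1-\frac p2)\rho+\frac p2Z\rho Z$ has $d=1$ and $\lambda=1/(1-p)$. Simultaneous $Z$ and $XX$ dephasing is also allowed. Let $V$ be the Stinespring isometry of $\mathcal N$. Constants $C$, $c$, and those in $O(\cdot)$ and $\asymp$, depend at most on $d$ and $\lambda$.

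**Theorem.** *Let $K\ge1$ and $L\ge2^{12K^4}$. There is an explicit circuit $W$, acting on the $L$ qubits and $O(K)$ ancillas with at most $C\,2^{5K^4}L$ nearest-neighbor gates, such that every unit vector $\psi=\sum\psi_{as}|a,s\rangle\in\mathcal C_K$ satisfies*

$$\Big\|\,WV|\psi\rangle|0\rangle-V|\phi_0\rangle\otimes\sum_{a,s}\psi_{as}|as\rangle\,\Big\|\le CK^{-3/8}. \tag{2}$$

*Here $|as\rangle$ is a computational basis state of the ancillas.*

Equation (2) is an operator-norm bound, so it also holds with a reference system. The entanglement fidelity of $\mathcal C_K$, and of any subcode, therefore obeys $1-F_e\le CK^{-3/4}$. Two regimes are of interest:

- Infidelity $\varepsilon$ is reached with $e^{O(\varepsilon^{-16/3})}L$ gates and a number of ancillas independent of $L$.
- If $K\to\infty$ with $K^4=o(\log L)$, then $F_e\to1$ with $L^{1+o(1)}$ gates.

In the proof we may assume that $K$ exceeds any fixed constant, since otherwise Eq. (2) is trivial.

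*Operators that survive the noise.—* For $A=\{x_1<\dots<x_q\}$, define the Hermitian unitary $\gamma_A=(-i)^{\lfloor q/2\rfloor}\gamma_{x_1}\cdots\gamma_{x_q}$. An interval of odd length is an order–disorder pair, for example

$$\gamma_{[2j-1,\,2l-1]}=Z_1\cdots Z_{j-1}X_l .$$

A parity-conserving gate commutes with this string unless it touches an endpoint.

Set $n=K^4$, $r_j=4^j$ and $r=r_n$, so that $L\ge r^6$. For any one of the $2K$ mode functions $u$ of $\mathcal F_a$, define

$$O(u)=\frac1n\sum_{j=1}^n\frac1{\alpha_{r_j}}\sum_{x=r}^{2L-3r}u_x\,\gamma_{[x,\,x+2r_j]} . \tag{3}$$

The normalization $\alpha_s\asymp s^{1/4}$ is given in Eq. (A2). Each scale in Eq. (3) reproduces $\gamma(u)$ up to an error of order one, but the errors at different scales are nearly orthogonal. Appendix A proves that

$$\big\|(O(u)-\gamma(u))\varphi\big\|\le Cn^{-1/2}\|\varphi\|\qquad(\varphi\in\mathcal F_a). \tag{4}$$

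We also need the order parameter $M=\sum_jX_j$, which connects the two sectors. Put $m=\langle\phi_1|X_j|\phi_0\rangle$ and $\tilde M=M/(Lm)$. Then $\Pi_1\tilde M\Pi_1=\bar X$, the logical operator that exchanges $\phi_0$ and $\phi_1$. Appendix C proves that, for unit $\varphi\in\mathcal C_1$,

$$m\asymp L^{-1/8},\qquad \|\tilde M\varphi\|+\|\tilde M^2\varphi\|\le C,\qquad \|(1-\Pi_K)\tilde M\varphi\|\le CK^{-3/8}. \tag{5}$$

To compensate for the mean effect of the noise, we invert it on observables, as in error mitigation [12]. On sector $a$, $V$ agrees with the isometry $V_a$ of a noise circuit that is local in the fermions (Appendix B). Let $\hat M=(\mathcal N^\dagger)^{-1}(M)$, and define $\hat O(u)$ in the same way from the fermionic circuit. For $Z$ dephasing, these are simply $M/(1-p)$ and $O(u)/(1-p)$. Appendix B proves the operator-norm bounds

$$\|\hat O(u)V_a-V_aO(u)\|\le C/n,\qquad \|\hat MV-VM\|\le CL^{1/2}. \tag{6}$$

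These bounds allow gates on the noisy state to imitate gates on the noiseless one. For Hermitian $A$ and $B$,

$$e^{i\theta A}V-Ve^{i\theta B}=i\int_0^\theta e^{i(\theta-\theta')A}(AV-VB)e^{i\theta' B}\,d\theta' .$$

The operator $\gamma(u)$ preserves $\mathcal F_a$ and equals $-ie^{i\pi\gamma(u)/2}$. Hence the unitaries $\hat\Gamma(u)=-ie^{i\pi\hat O(u)/2}$ and $\hat E=e^{i\theta\hat M/(Lm)}$ satisfy

$$\big\|(\hat\Gamma(u)V_a-V_a\gamma(u))|_{\mathcal F_a}\big\|\le CK^{-2},\qquad \|\hat EV-Ve^{i\theta\tilde M}\|\le C\theta L^{-3/8}. \tag{7}$$

The same bounds hold for controlled versions. Errors add along a circuit, provided the ideal input to each $\hat\Gamma(u)$ lies in the corresponding $\mathcal F_a$.

*Decoding a CFT code.—* We first build the reflection $R=2\Pi_1-\Pi_K$ on $\mathcal C_K$. Copy the parity $a$ into an ancilla. This step is exact, because $PV=VP$. Controlled on $a$, copy each of $\nu_1,\dots,\nu_K$ into an ancilla by a Hadamard test of $-i\gamma(u_k)\gamma(v_k)$. Apply a minus sign unless all occupations vanish, and uncompute. Replacing each $\gamma$ by $\hat\Gamma$ gives a circuit $\hat R$ with

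$$\big\|(\hat RV-VR)|_{\mathcal C_K}\big\|\le C/K .$$

Next we build $\bar X$, using $R$ to cancel leakage as in dynamical decoupling [13]. Let $t=\lceil\sqrt K\rceil$, $\theta=\pi/4t$ and $\eta=\theta^2+\theta K^{-3/8}$. For unit $\varphi\in\mathcal C_1$, Eq. (5) gives the following three steps, each up to an error $O(\eta)$:

$$\varphi\ \xrightarrow{\ e^{i\theta\tilde M}\ }\ \varphi+i\theta\,\Pi_K\tilde M\varphi\ \xrightarrow{\ R\ }\ \varphi+i\theta(2\bar X-\tilde M)\varphi\ \xrightarrow{\ e^{i\theta\tilde M}\ }\ e^{2i\theta\bar X}\varphi .$$

The vector on which $R$ acts lies in $\mathcal C_K$. So $\hat E\hat R\hat EV\varphi=Ve^{2i\theta\bar X}\varphi+O(\eta+1/K)$. Since $e^{2it\theta\bar X}=i\bar X$, iterating $t$ times yields

$$\big\|\big(-i(\hat E\hat R\hat E)^tV-V\bar X\big)|_{\mathcal C_1}\big\|\le Ct(\eta+1/K)\le CK^{-3/8}. \tag{8}$$

The decoder is a coherent swap built from complementary logical operations, as in Ref. [14]:

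1. Copy the parity $a$ into an output qubit.
2. Controlled on $a$, copy the occupations $s_1,\dots,s_K$ into output qubits, using $\hat\Gamma$ as above.
3. Controlled on $a$ and $s_k$, apply $\hat\Gamma(u_k)$ for $k=1,\dots,K$ in turn.
4. Controlled on $a=1$, apply $-i(\hat E\hat R\hat E)^t$.

Steps 1–3 take $V|a,s\rangle|0\rangle$ to $V|\phi_a\rangle|as\rangle$, with operator-norm error $O(1/K)$. Step 4 replaces $\phi_a$ by $\phi_0$, with the error in Eq. (8). This proves Eq. (2). Appendix D compiles the circuit within the stated gate count and completes the proof of the theorem.

*Circuit layers and optimality.—* In Ref. [4] the decoder must return the physical code state. For $\mathcal C_1$ we can append a re-encoder. Each $\phi_a$ is Gaussian, so it has a nearest-neighbor preparation circuit of depth $O(L)$ [15]. Copy the output qubit to one control ancilla per site, and prepare $\phi_a$ on a fresh chain under this control. Then remove the copies, erase the output qubit using the parity of the new chain, and swap the two chains.

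This uses two ancillas per site and depth $O(L)$. A nearest-neighbor circuit of depth $\tau$ is a special case of a ladder circuit with $\tau$ layers. Thus $\tau=O(L)$ layers reach any fixed fidelity below one for large $L$, which is the scaling conjectured in Ref. [4].

For on-site noise, the linear gate count cannot be improved. Suppose a decoder leaves a set $B$ of at least $L/2$ qubits untouched. Then noise and decoder together access only the complement of $B$. In the states $(\phi_0\pm\phi_1)/\sqrt2$, the observable $\sum_{j\in B}X_j$ has means $\pm\mu_1$ with $\mu_1=|B|m\ge cL^{7/8}$. Its second moment is the same in both states and is $\mu_2\le CL^{7/4}$ (Appendix C). The information–disturbance bound $F_e\le\frac12\big(1+\sqrt{1-\mu_1^2/\mu_2}\big)$, proved in Lemma 1 of Ref. [7] by an argument valid for any qubit code, keeps $1-F_e$ above a positive constant. Below that infidelity, every decoder needs at least $L/4$ gates.

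*Discussion.—* We have replaced variational decoding of the Ising CFT code by an explicit circuit whose size scales optimally with $L$. The result also confirms the prediction of Ref. [3] for all parity-conserving, invertible, finite-depth noise. The code may contain any fixed number of low-lying eigenstates, or up to order $(\log L)^{1/4}$ logical qubits. Invertibility cannot simply be dropped, since $Z$ dephasing at $p=1$ measures the parity.

The result is asymptotic. Our bound on the prefactor grows exponentially in a power of $1/\varepsilon$, so with polynomially many gates we prove only $1-F_e=O((\log L)^{-3/16})$. The layer conjecture is established at fixed accuracy, and not for the exact optimum at finite $L$. The decoder must know the noise, and its own gates are taken to be perfect.

Two problems remain open. One is to make the cost polynomial in $1/\varepsilon$. The other is to decode $Y$ dephasing, which is predicted to be correctable [3] but does not commute with the interior of a string.

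## Appendix A: Fermions from Majorana strings

### Product formula

For odd $y-x$, put $\theta_{xy}=\pi(y-x)/2L$. Summing over the modes in Eq. (1) gives

$$\langle-i\gamma_x\gamma_y\rangle_{\phi_0}=\frac1{L\sin\theta_{xy}},\qquad \langle-i\gamma_x\gamma_y\rangle_{\phi_1}=\frac{\cot\theta_{xy}+\sigma}{L}.$$

In the second formula $x$ is odd, and $\sigma=\pm1$ is a fixed sign due to the zero mode. Correlators between distinct sites of equal parity vanish. Both states converge locally to the Gaussian state $\omega$ with kernel $2/[\pi(y-x)]$.

For any finite $A\subset\mathbb Z$, define

$$w(A)=(2/\pi)^{|A|/2}\prod_{x<y\in A}(y-x)^{(-1)^{x+y}} . \tag{A1}$$

Wick's theorem and the Cauchy determinant give $\omega(\gamma_A)=w(A)$ whenever $A$ has equally many even and odd sites. This structure is well known [11,16].

Let $q_l=\prod_{i=1}^li^{(-1)^i}$ and $b_l=(2/\pi)q_lq_{l+1}$. Let $c_j=1/q_{2j}=4^{-j}\binom{2j}j$. Stirling's formula and the bound $c_j\le(\pi j)^{-1/2}$ give

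$$b_{2j}=1-\frac1{4j}+O(j^{-2}),\qquad b_{2j-1}=\frac1{\pi jc_j^2}\ge1 .$$

Adding sites one at a time in Eq. (A1), we find

$$g_j:=w([0,2j-1])=\prod_{i<j}b_{2i}\asymp(j+1)^{-1/4},\qquad \alpha_s:=\sqrt{\tfrac\pi2}\,w([0,2s])=\frac{g_s}{c_s}\asymp(s+1)^{1/4}. \tag{A2}$$

### Overlaps between strings

For odd, Hermitian, local operators $A$ and $B$, set

$$\langle\!\langle A,B\rangle\!\rangle=\tfrac12\sum_{x\in2\mathbb Z}\omega(\{A,B_x\}),$$

where $B_x$ is $B$ translated by $x$. The sum is finite, because odd operators with disjoint supports anticommute.

Let $I$ and $J$ be intersecting intervals with even endpoints. Then $I\cap J$ has odd length, and $I\triangle J$ consists of intervals of even length. Hence $\gamma_I\gamma_J=\gamma_J\gamma_I=\gamma_{I\triangle J}$. With $S_l=\gamma_{[0,2l]}$, the overlap $\langle\!\langle S_l,S_s\rangle\!\rangle$ is therefore the sum of $w(I\triangle J)$ over $I=[0,2l]$ and all $J=[2j,2j+2s]$ that meet $I$. We take $s\le l$.

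Suppose first that $J\subset I$. Counting pairs in Eq. (A1) gives

$$w(I\setminus J)=w(I)\,w(J)\prod_{y\in J}\big[(2/\pi)\,q_y\,q_{2l-y}\big]^{-1}.$$

Grouping all but the last site of $J$ in adjacent pairs, we obtain

$$w(I\setminus J)=\alpha_l\alpha_s\,c_{j+s}\,c_{l-s-j}\prod_{i=j}^{j+s-1}\frac1{b_{2i}\,b_{2l-2i-1}}\ \le\ \alpha_l\alpha_s\,c_{j+s}\,c_{l-s-j}\,\frac{g_j}{g_{j+s}}. \tag{A3}$$

For $s=0$, the identity $\sum_{j=0}^lc_jc_{l-j}=1$ gives

$$\langle\!\langle S_l,\gamma_0\rangle\!\rangle=\alpha_l. \tag{A4}$$

Now let $1\le s\le l/4$. The ratio $g_j/g_{j+s}$ is at most $C(s/(j+1))^{1/4}$ for $j<s$, and at most $1+Cs/j$ for $j\ge s$. The sum of Eq. (A3) over $j$, divided by $\alpha_l\alpha_s$, is thus at most

$$1+\frac C{\sqrt{sl}}\sum_{j<s}\Big(\frac s{j+1}\Big)^{1/4}+Cs\sum_{j=s}^{l-s}j^{-3/2}(l-s-j+1)^{-1/2}\ \le\ 1+C\sqrt{s/l}.$$

For $s=l$ there is a single nested term, equal to $1$.

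Suppose next that $J$ protrudes from one end of $I$ by $2i$ sites, with $1\le i\le s$. Then $I\triangle J$ consists of two intervals, of lengths $2i$ and $2(l-s+i)$, separated by an odd number of sites. Divide each into adjacent pairs. A pair starting at $x$ in one interval and a pair starting at $y$ in the other contribute the factor $1-(y-x)^{-2}\le1$ to Eq. (A1). The protruding terms therefore total at most

$$2\sum_{i=1}^sg_i\,g_{l-s+i}\le C\alpha_l\alpha_s\sqrt{s/l},$$

both for $s=l$ and for $s\le l/4$.

In both cases we have shown that $\langle\!\langle S_l,S_s\rangle\!\rangle\le\alpha_l\alpha_s(1+C\sqrt{s/l})$. Define

$$D=\frac1n\sum_{j=1}^n\frac{S_{r_j}}{\alpha_{r_j}}-\gamma_0 .$$

Using Eq. (A4) and $\langle\!\langle\gamma_0,\gamma_0\rangle\!\rangle=1$, we conclude that

$$\langle\!\langle D,D\rangle\!\rangle\le\frac C{n^2}\sum_{i,j=1}^n2^{-|i-j|}\le\frac Cn. \tag{A5}$$

The state $\omega$ is invariant under translation by one site, so the same holds on the odd sublattice.

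### Low-energy states on the ring

Let $\varphi\in\mathcal F_a$ be a unit vector, and let $A$ be a set of even size within $4r+1$ consecutive sites. We claim that

$$|\langle\gamma_A\rangle_\varphi-\omega(\gamma_A)|\le\delta:=C\big(r\sqrt{K/L}+r^2/L\big). \tag{A6}$$

Split $\gamma_x=\gamma_x^<+\gamma_x^>$ into the first $K$ modes and the rest. Then $\|\gamma_x^<\|\le\sqrt{2K/L}$ and $\|\gamma_x^>\|\le1$. An even product of the $\gamma^>_x$ has the same expectation in $\varphi$ and in $\phi_a$. Replacing the factors of $\gamma_A$ one at a time gives the first term of $\delta$.

On $A$, the covariance matrices of $\phi_a$ and $\omega$ differ by $O(1/L)$ per entry. Along the segment joining them the matrix norm is at most one, so every sub-Pfaffian is bounded by one. The derivative of a Pfaffian with respect to an entry is a sub-Pfaffian up to sign. This gives the second term.

The sites omitted from Eq. (3) contribute $O(\sqrt{r/L})$ to $\gamma(u)$ in norm. Up to this error, $O(u)-\gamma(u)=\sum_xu_xD_x$. This operator is Hermitian, and its square is a sum of local terms:

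$$\Big\|\sum_xu_xD_x\varphi\Big\|^2=\tfrac12\sum_{|x-y|\le2r}u_xu_y\langle\{D_x,D_y\}\rangle_\varphi .$$

Each anticommutator is a combination of monomials covered by Eq. (A6), with bounded total coefficient. On the supporting sublattice, $|u_x|\le CL^{-1/2}$ and $|u_x-u_y|\le CrKL^{-3/2}$. The terms near the ends of the sum contribute $O(r^2/L)$. The right side is therefore

$$\langle\!\langle D,D\rangle\!\rangle\sum_xu_x^2+O\big(r\delta+r^2K/L\big)\le\frac Cn+\frac{C\sqrt K}r\le\frac{C'}n,$$

where we used $L\ge r^6$. This proves Eq. (4).

## Appendix B: Moving operators through the noise

Dilate each channel to a unitary that commutes with $P$ and has its own environment register. Then $V=U|0_E\rangle$ for a depth-$d$ circuit $U$. A gate that does not cross the bond $(L,1)$ is even in the Majorana operators of its sites.

A gate that does cross this bond has the form $A+PB$, where $A$ and $B$ are even in the Majorana operators of sites $L$ and $1$. Replace it by $A+(-1)^aB$. This operator is unitary, because the even algebra of those Majorana operators acts faithfully on each parity sector. The result is a circuit $U_a$, local in the fermions, that agrees with $U$ on sector $a$. Let $V_a=U_a|0_E\rangle$, and let $\mathcal N_a$ be the corresponding channel.

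Take an interval $I$ appearing in Eq. (3). We claim that

$$\hat\gamma_I:=(\mathcal N_a^\dagger)^{-1}(\gamma_I)=\gamma_IB_I,$$

where $B_I$ is even, has norm $O(1)$, and is supported within a distance $\ell_0=O(d)$ of the endpoints of $I$.

We argue layer by layer. Consider a gate that avoids the current support of $B_I$ and lies entirely inside or entirely outside $I$. Its Kraus operators commute with $\gamma_IB_I$, so the adjoint channel and its inverse fix this operator. This includes the gates at the bond $(L,1)$, which are far from $I$. Each of the $O(1)$ remaining adjoint channels maps the space of operators $\gamma_IB$ into itself, where $B$ is even and its allowed support is enlarged to include the gate. The map is injective, so its inverse also preserves that space. It increases norms by at most $\lambda$. This proves the claim.

The same light-cone argument applies to

$$\Delta_I=U_a^\dagger\hat\gamma_IU_a-\gamma_I .$$

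It has norm $O(1)$ and acts only on environment registers near the endpoints of $I$. By construction, $\langle0_E|\Delta_I|0_E\rangle=0$. If no endpoint of $I$ is near an endpoint of $J$, then $\Delta_I$ and $\Delta_J$ act on disjoint registers, and $\langle0_E|\Delta_I\Delta_J|0_E\rangle=0$.

Write $O(u)=\sum_I\beta_I\gamma_I$. At scale $j$ we have $|\beta_I|\le C2^{-j/2}n^{-1}L^{-1/2}$, and only $O(1)$ strings end near any given point. Hence

$$\|\hat O(u)V_a-V_aO(u)\|^2\le C\sum_I|\beta_I|\sum_{J\text{ near }I}|\beta_J|\le C\,\frac{L^{1/2}}n\cdot\frac{L^{-1/2}}n=\frac C{n^2}.$$

For $M$, use the spin circuit $U$ and replace $\gamma_I$ by $X_j$. Each $\Delta_j$ is local, and only $O(L)$ pairs contribute. This proves Eq. (6).

## Appendix C: Estimates for the order parameter

### Moments

In $\phi_0$, Eq. (A1) holds with each distance $z$ replaced by the chord $(2L/\pi)\sin(\pi z/2L)$. In particular,

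$$G_L(j):=\langle X_1X_{j+1}\rangle_{\phi_0}=\langle Z_1\cdots Z_j\rangle_{\phi_0}.$$

For $|z|\le L$, the logarithm of the ratio of chord to distance is even, vanishes at zero, and has second derivative $O(L^{-2})$. Grouping the sites in adjacent pairs writes $\log(G_L(j)/g_j)$ as $O(j^2)$ second differences of this function. Therefore

$$G_L(j)\asymp j^{-1/4}\qquad(1\le j\le L/2). \tag{C1}$$

In $\phi_1$, Wick's theorem gives minors of the form $Q(\sigma)=\det[\cot\theta_{xy}+\sigma]$, up to powers of $L$. The function $Q$ is affine in $\sigma$. Since $\cot\theta\pm i=e^{\pm i\theta}/\sin\theta$, we have $Q(\pm i)=e^{\pm i\Theta}\det[1/\sin\theta_{xy}]$ for some real $\Theta$. So $Q(\pm1)=(\cos\Theta\pm\sin\Theta)\det[1/\sin\theta_{xy}]$, and

$$|\langle\gamma_A\rangle_{\phi_1}|\le\sqrt2\,|\langle\gamma_A\rangle_{\phi_0}|. \tag{C2}$$

Even products of the $X_j$ are Majorana monomials, and their expectations in $\phi_0$ are nonnegative. Equations (C1) and (C2) give $\langle(\sum_{j\in B}X_j)^2\rangle\le CL^{7/4}$ in both states, for any set $B$.

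Lebowitz's inequality [17] bounds the four-point function of a zero-field Ising ferromagnet by the sum of its three pairings. Applied to the Suzuki–Trotter representation of $\phi_0$, it gives $\langle M^4\rangle_{\phi_0}\le3\langle M^2\rangle_{\phi_0}^2$. By Eq. (C2), $\langle M^4\rangle\le CL^{7/2}$ in both states.

### Matrix element between the sectors

Exact spin form factors are known [18]. We derive the one we need, $m=|\langle\phi_1|\gamma_1|\phi_0\rangle|$. The squared overlap of two pure Gaussian states is the modulus of the determinant of inner products between orthonormal bases of their annihilators [19].

The annihilators of $\gamma_1\phi_0$ are the normalized plane waves with wave numbers $\pi(2j+1)/2L$, for $0\le j<L$, with the sign at $x=1$ reversed. Let $e_{j'}$ be the normalized plane wave with wave number $\pi j'/L$. The annihilators of $\phi_1$ are $e_1,\dots,e_{L-1}$ and one of the two vectors $(e_0\pm ie_L)/\sqrt2$. Up to row and column phases, the inner products with the $e_{j'}$ are

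$$\frac1{2L\sin[\pi(2j-2j'+1)/4L]}.$$

This is the covariance kernel of a ring of $2L$ qubits. The determinants with rows $0,\dots,L-1$ and with rows $1,\dots,L$ therefore both have modulus $G_{2L}(L)$.

By linearity in the zero-mode row and the parallelogram law, the squared moduli of the determinants for the two choices of sign add up to $2G_{2L}(L)^2$. The choice that does not give $\phi_1$ gives a state of even parity, which is orthogonal to $\gamma_1\phi_0$. Hence

$$m^2=\sqrt2\,G_{2L}(L)\asymp L^{-1/4}.$$

### Weight at high energy

Fix $a$, read site indices modulo $L$, and define the real measures

$$\rho_j(d\xi)=\langle\phi_a|X_j\,\mathbf 1(H-E_a\in d\xi)\,X_0|\phi_a\rangle,\qquad \mu=L\sum_j\rho_j .$$

Then $\mu$ is the spectral measure of $M\phi_a$. Translation invariance and the Cauchy–Schwarz inequality give $|\rho_j|\le\rho_0$. Negative $\xi$ occurs only for $a=1$, at the single point $E_0-E_1\ge-2/L$, where $\mu$ has weight $L^2m^2\le CL^{7/4}$.

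We first show that

$$\rho_0((-\infty,\xi])\le C\xi^{1/4}\qquad(\xi\ge1/L). \tag{C3}$$

We may assume $\xi\le1$. In a traveling-wave basis, the momentum $k_{\rm tot}$ of an eigenstate is the sum of its mode momenta. Since $|\sin(k/2)|$ is subadditive, Eq. (1) gives $E-E_0\ge4|\sin(k_{\rm tot}/2)|$. The states counted in Eq. (C3) thus have $|k_{\rm tot}|\le C\xi$.

Let $\ell=\lceil c/\xi\rceil$ with $c$ small, and let $X_{\rm av}=\ell^{-1}\sum_{j=1}^\ell X_j$. On each of these states, the amplitude of $X_{\rm av}\phi_a$ is at least half that of $X_0\phi_a$ in modulus. The left side of Eq. (C3) is therefore at most $4\langle X_{\rm av}^2\rangle\le C\ell^{-1/4}$, as claimed.

Now let

$$f(z)=z\Big(\frac{\sin(z/4)}{z/4}\Big)^4 .$$

This function is nonnegative for $z\ge0$, is bounded below by a positive constant on $[1,2]$, and satisfies $|f(z)|\le C\min(|z|,|z|^{-3})$. Its Fourier transform is bounded and supported in $[-1,1]$, so $f(z)=\int_0^1h(s)\sin(sz)\,ds$ with $h$ bounded.

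Take $1\le\tau\le L$. A dyadic sum using Eq. (C3) gives $|\int f(\tau\xi)\,d\rho_j|\le C\tau^{-1/4}$ for every $j$. For distant $j$ we use instead

$$\int\sin(s\tau\xi)\,d\rho_j=\tfrac i2\langle[X_j(s\tau),X_0]\rangle$$

and the Lieb–Robinson bound $\|[X_j(s\tau),X_0]\|\le Ce^{v\tau-|j|}$ for $0\le s\le1$ [20]. Here $v\ge1$ is a constant and $|j|$ is the distance on the ring. The sites with $|j|>2v\tau$ contribute $O(e^{-v\tau})$ in total. Hence

$$\int f(\tau\xi)\,d\mu\le CL\tau^{3/4}.$$

The negative point contributes at most $C\tau L^{3/4}\le CL\tau^{3/4}$ in modulus. It follows that

$$\mu([1/\tau,2/\tau])\le CL\tau^{3/4}\qquad(1\le\tau\le L).$$

For larger energies, the sum rule $\int\xi\,d\mu=\frac12\langle[M,[H,M]]\rangle=2\sum_j\langle Z_j\rangle\le2L$ gives $\mu([1,\infty))\le CL$.

The complement of $\mathcal C_K$ lies at $\xi\ge(4K-2)/L\ge K/L$. Summing over dyadic windows gives

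$$\|(1-\Pi_K)M\phi_a\|^2\le CL^{7/4}K^{-3/4}.$$

Together with the moment bounds and the estimate of $m$, this proves Eq. (5).

## Appendix D: Gate-level implementation

Place the ancillas at the left end of the chain. Copying the parity takes $O(L)$ gates.

By Appendix B, each $\hat\gamma_I$ is a real combination of $O(1)$ odd monomials $\gamma_A$, with bounded coefficients and supports within $\ell_0$ of $I$. Group the monomials in $\hat O(u)$ by their scale $j$, their form near the endpoints, and the starting point of $I$ modulo $2r_j+2\ell_0+2$. There are $O(r_j)$ groups at scale $j$, and $O(r)$ groups in all.

Within a group, the monomials $P_1,P_2,\dots$, listed from left to right, have disjoint supports and so anticommute. We can therefore use unitary partitioning [21]. The sum of the group equals $\zeta\,\mathcal GP_1\mathcal G^\dagger$, where $\zeta\le Cr_j^{-1/2}$ is the Euclidean norm of its coefficients and $\mathcal G$ is a product of Givens rotations $e^{\vartheta_iP_iP_{i+1}}$.

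There are $O(L/r_j)$ such rotations. Each is a Pauli rotation on $O(r_j)$ consecutive qubits, so $\mathcal G$ takes $O(L)$ nearest-neighbor gates. To exponentiate the group, we exponentiate $P_1$ between $\mathcal G^\dagger$ and $\mathcal G$. Only this middle rotation needs to be controlled, and it acts near the left end.

The norms $\zeta$ sum to $O(r^{1/2})$. A first-order product formula with $rn$ steps therefore implements $\hat\Gamma(u)$ to operator-norm error $O(1/n)$, which is absorbed in Eq. (7). It uses $O(nr^2L)$ gates.

The operator $\hat M$ is a sum of $L$ bounded local terms. The ordered product of their exponentials implements $\hat E$ with error $O(\theta^2L/(Lm)^2)=O(\theta^2L^{-3/4})$, again absorbed in Eq. (7). Carrying the control qubit along the chain, and routing the $O(1)$ terms that cross the bond $(L,1)$, takes $O(L)$ gates.

The decoder calls these routines $O(K^{3/2})$ times and reuses $O(K)$ ancillas. The total gate count is

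$$O(K^{3/2}\,n\,16^nL)\le C\,2^{5K^4}L .$$

All gate parameters come from Eqs. (1) and (A2), the formula for $m$, and inverses of matrices of bounded size. They can be computed classically in time polynomial in the circuit size.
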